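\documentclass[12pt,reqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}
\usepackage{sectsty}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\allsectionsfont{\centering\mdseries\normalsize\scshape}

\begin{document}

\title{Quenched response of all orders for cocycles with nonuniform loss of memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
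\maketitle

\begin{abstract}
We consider $C^r$ families of local diffeomorphisms of a closed manifold, composed along an arbitrary invertible ergodic base. If the cocycle expands on average, then almost surely its equivariant density is of class $C^s$, jointly in the parameter and the space variable, for every $s<r-1$. In particular, quenched linear response holds for $r>2$, with no discretization of the parameter and no mixing assumption. Expansion can be replaced by loss of memory of the unperturbed cocycle alone. For noninvertible cocycles on the circle our expansion condition is also necessary, and for independent maps it follows from pointwise expansion on average. Examples show that linear response can fail for $r=2$, that analytic families need not respond analytically, and that annealed response can fail for independent compositions of two analytic maps.
\end{abstract}

\section{Introduction}

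\subsection{Response of deterministic and random systems}
Let $M$ be a closed connected Riemannian manifold with normalized volume $m$, and let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a probability space $(\Omega,\mathcal F,\P)$. Maps $T_{\omega,\epsilon}\colon M\to M$, with $\epsilon$ in an interval $I$, generate the compositions
\[
T^n_{\omega,\epsilon}=T_{\sigma^{n-1}\omega,\epsilon}\circ\dots\circ T_{\omega,\epsilon}.
\]
An \emph{equivariant density} is a measurable family of probability densities $h_{\omega,\epsilon}$ such that, almost surely, $T_{\omega,\epsilon}$ sends $h_{\omega,\epsilon}m$ to $h_{\sigma\omega,\epsilon}m$. The \emph{quenched} response problem concerns the smoothness of $\epsilon\mapsto h_{\omega,\epsilon}$ for a typical fixed $\omega$. In the \emph{annealed} problem one first averages over $\omega$.

For a single map the theory is well developed; see \cite{Ruelle,GL} and the survey \cite{Baladi}. For annealed results see \cite{BRS}. When decay of correlations is uniform in $\omega$, quenched response is known for expanding maps \cite{SR}, for hyperbolic maps \cite{DS} and for some partially hyperbolic maps \cite{CN}. The papers \cite{SR,CN} include higher derivatives. Recent work in the uniform setting treats sequential systems \cite{GaLu} and bases that depend on $\epsilon$ \cite{DH2}.

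The first result without uniformity is due to Dragi\v cevi\'c, Giulietti and Sedro \cite{DGS}. They consider $C^r$ circle maps, $r\ge4$, such that
\begin{equation}\label{old}
|T'_{\omega,\epsilon}|\ge\underline\lambda(\omega)\quad\text{for all $\epsilon$},\qquad \int\log\underline\lambda\,d\P>0 .
\end{equation}
For a sequence $\epsilon_n\to0$ fixed in advance, they prove that almost surely
\begin{equation}\label{oldrate}
\Big\|\frac{h_{\omega,\epsilon_n}-h_{\omega,0}}{\epsilon_n}-\hat h_\omega\Big\|_{W^{1,1}}\le C(\omega)|\epsilon_n|^{a},
\end{equation}
with $C$ tempered and some $a>0$. The exceptional set depends on the sequence, so \eqref{oldrate} does not give differentiability for any particular $\omega$. Dragi\v cevi\'c and Hafouta \cite{DH1} removed the sequence and obtained moment bounds for $C$, with an exponent $a<1$, for classes of expanding maps under mixing and moment assumptions. To our knowledge, differentiability in the generality of \cite{DGS} has remained open, and higher-order response has not been obtained for such cocycles.

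\subsection{Contributions of this paper}
Our main result, Theorem~\ref{main}, gives quenched response of every order below $r-1$ on a single set of full measure. The base and the dimension are arbitrary. Condition \eqref{old} is replaced by the positivity, at the unperturbed parameter only, of
\begin{equation}\label{chi}
\chi(\epsilon)=\lim_{n\to\infty}\frac1n\log\min_{x\in M,\ |v|=1}|DT^n_{\omega,\epsilon}(x)v|.
\end{equation}
Linear response then needs only $r>2$. Under the hypotheses of \cite{DGS}, we obtain \eqref{oldrate} for all small $\epsilon$ at once, in the $C^{r-3}$ norm, with the optimal exponent $a=1$.

Theorem~\ref{general} dispenses with expansion. It only requires the transfer operators of the \emph{unperturbed} cocycle to tend to zero in norm, at any rate, on functions of zero mean in a scale of H\"older or Sobolev spaces.

For noninvertible cocycles on the circle, the condition $\chi>0$ cannot be weakened (Theorem~\ref{circle}). If it fails, there is no positive continuous equivariant density. Over a nonatomic base, moreover, arbitrarily small smooth perturbations then have no equivariant measure equivalent to $m$. We also show that for independent maps $\chi>0$ follows from expansion on average at each point (Corollary~\ref{iid}). The Appendix shows that the threshold $r>2$ is sharp, that $C^\infty$ response cannot be improved to analytic response, and that our tempered bounds cannot be made integrable. Thus the moment bounds and annealed results of \cite{DH1} are not contained in ours, and integrable bounds are impossible in our generality. We prove no converse in dimension two or more.

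The multiplicative ergodic theorem, which causes the discretization in \cite{DGS}, is not used. We take the supremum over $\epsilon$ of the relevant operator norms and apply Kingman's theorem once, to these suprema. To show that their exponent is negative we combine the iteration scheme of Keller and Liverani \cite{KL} with the classical fact that a perturbed covering is the original covering composed with a diffeomorphism close to the identity. For earlier stability results for operator cocycles, see \cite{FGTQ,Crimmins}.

\subsection{Organization of the paper}
Section~\ref{prel} collects facts on submultiplicative sequences. Section~\ref{abs} contains two abstract theorems, which we apply to smooth cocycles in Section~\ref{smooth}. Section~\ref{sec:circle} treats the circle, and the Appendix contains the counterexamples.

\section{Preliminaries from subadditive ergodic theory}\label{prel}

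A positive random variable $C$ is \emph{tempered} if $\frac1n\log C(\sigma^n\omega)\to0$ almost surely as $n\to\pm\infty$. Log-integrable variables are tempered, and so are sums and products of tempered variables. If $C$ is tempered and $a>0$, then so is
\begin{equation}\label{Ca}
C_a(\omega)=\sup_{n\in\Z}C(\sigma^n\omega)e^{-a|n|};
\end{equation}
see \cite[Proposition 4.3.3]{Arnold}.

We call a sequence of random variables $a_n\ge0$ \emph{submultiplicative} if $a_0=1$, $\log^+a_1\in L^1(\P)$ and $a_{n+l}(\omega)\le a_n(\sigma^l\omega)a_l(\omega)$. By Kingman's theorem, $\frac1n\log a_n$ converges almost surely to the \emph{exponent}
\[
\Lambda=\lim_n\frac1n\int\log a_n\,d\P=\inf_n\frac1n\int\log a_n\,d\P\in[-\infty,\infty).
\]
The following facts are standard.

\begin{lemma}\label{king}
Let $(a_n)$ be submultiplicative with exponent $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Lambda'>\Lambda$, there is a tempered $C$ with $a_n(\omega)\le C(\omega)e^{\Lambda'n}$ for a.e.\ $\omega$ and all $n\ge0$.
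\item[(b)] If $a_n\to0$ almost surely, then $\Lambda<0$.
\item[(c)] If $\sup_na_n(\sigma^{-n}\omega)<\infty$ almost surely, then $\Lambda\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $C=\sup_{n\ge0}a_ne^{-\Lambda'n}\ge1$ is almost surely finite, and $C\le\max\{1,a_1e^{-\Lambda'}\}\,C\circ\sigma$. Hence $\log C-\log C\circ\sigma$ has integrable positive part. By Birkhoff's theorem, $\frac1n\log C\circ\sigma^n$ has almost sure limits in $[-\infty,\infty]$ as $n\to\pm\infty$. They vanish, because the sequence tends to $0$ in probability.

(b) Choose $N$ such that $G=\{a_n\le\frac12\text{ for all }n\ge N\}$ has positive measure. For $\omega\in G$, let $n_j$ be the time of the $jN$-th return to $G$. Then $a_{n_j}(\omega)\le2^{-j}$, and $n_j/j\to N/\P(G)$ almost surely.

(c) The sequence $(a_n)$ is bounded in probability, so it cannot grow exponentially.
\end{proof}

\section{Abstract quenched response results}\label{abs}

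For operators $\L_{\omega,\epsilon}$ we write $\L^n_{\omega,\epsilon}=\L_{\sigma^{n-1}\omega,\epsilon}\cdots\L_{\omega,\epsilon}$.

\subsection{Stability of exponential decay}
Let $(V,\|\cdot\|)$ be a Banach space with a second, weaker norm $|\cdot|$. Let $\L_{\omega,\epsilon}$, $\epsilon\in I$, be bounded operators on $V$, and fix $\epsilon_0\in I$. Put $I_\delta=\{\epsilon\in I:|\epsilon-\epsilon_0|<\delta\}$ and
\[
a_n^\delta(\omega)=\sup_{\epsilon\in I_\delta}\|\L^n_{\omega,\epsilon}\|,\qquad
w_n(\omega)=\lim_{\delta\downarrow0}\ \sup_{\epsilon\in I_\delta,\ \|f\|\le1}|\L^n_{\omega,\epsilon}f|.
\]

\begin{theorem}\label{stab}
Assume the following.
\begin{enumerate}
\item[(S1)] Each $a_n^\delta$ is measurable, and $\log^+a_1^\delta\in L^1(\P)$.
\item[(S2)] There are $N\in\N$ and random variables $\alpha,\beta\ge0$ with $\log^+\alpha,\log^+\beta\in L^1(\P)$ and $\int\log\alpha\,d\P<0$ such that, for a.e.\ $\omega$ and all $\epsilon$ in a neighbourhood of $\epsilon_0$ that may depend on $\omega$,
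\[
\|\L^N_{\omega,\epsilon}f\|\le\alpha(\omega)\|f\|+\beta(\omega)|f|\qquad(f\in V).
\]
\item[(S3)] $\limsup_n\frac1n\log w_n(\omega)<0$ for a.e.\ $\omega$.
\end{enumerate}
Then there are constants $\delta,\lambda>0$ and a tempered $C$ such that, for a.e.\ $\omega$,
\[
\|\L^n_{\omega,\epsilon}\|\le C(\omega)e^{-\lambda n}\qquad\text{for all $\epsilon\in I_\delta$ and $n\ge0$.}
\]
\end{theorem}

\begin{proof}
Increasing $\alpha$ and $\beta$, we may assume that they are log-integrable. The sequences $(a_n^\delta)_n$ and $b_n=\lim_{\delta\downarrow0}a_n^\delta$ are submultiplicative. Write $\alpha_j=\alpha(\sigma^{jN}\omega)$ and $\beta_j=\beta(\sigma^{jN}\omega)$. By (S2), $b_{(j+1)N}\le\alpha_jb_{jN}+\beta_jw_{jN}$. Therefore
\begin{equation}\label{iter}
b_{lN}\le\prod_{i<l}\alpha_i+\sum_{j<l}\beta_j\,w_{jN}\prod_{j<i<l}\alpha_i .
\end{equation}
Birkhoff's theorem for $\sigma^N$ gives $\sum_{i<l}\log\alpha_i=l\bar\alpha(\omega)+o(l)$, where $\bar\alpha<0$ on a set of positive measure. For almost every $\omega$ in this set, (S3) and the temperedness of $\beta$ give $c=c(\omega)>0$ such that every term in \eqref{iter} is at most $e^{-cl+o(l)}$, uniformly in $j$. The exponent of $(b_n)$, which is nonrandom, is therefore negative.

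Thus $\int\log b_n\,d\P<0$ for some $n$. By monotone convergence, $\int\log a_n^\delta\,d\P<0$ for this $n$ and some $\delta>0$. So $(a_n^\delta)_n$ has negative exponent, and Lemma~\ref{king}(a) applies.
\end{proof}

\subsection{Response of all orders}
Let $\B_0\subset\B_1\subset\dots\subset\B_k\subset\B_w$ be continuously embedded Banach spaces. Fix $\psi\in\B_w'$ and $e\in\B_0$ with $\psi(e)=1$, and set $V_j=\B_j\cap\ker\psi$. Let $J$ be an interval, and let $\L_{\omega,\epsilon}=\L^{(0)}_{\omega,\epsilon}$, $\epsilon\in J$, be operators on $\B_w$ that preserve $\psi$.

\begin{theorem}\label{resp}
Suppose that there are $\lambda>0$, a tempered $C\ge1$ and operators $\L^{(i)}_{\omega,\epsilon}$, $1\le i\le k$, such that for a.e.\ $\omega$ the following hold for all $\epsilon\in J$ and $n\ge0$.
\begin{enumerate}
\item[(R1)] $\|\L^n_{\omega,\epsilon}\|_{V_j\to V_j}\le C(\omega)e^{-\lambda n}$ for $0\le j\le k$.
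\item[(R2)] $\|\L^{(i)}_{\omega,\epsilon}\|_{\B_j\to\B_{j+i}}\le C(\omega)$ for $i+j\le k$, and $\psi\circ\L^{(i)}_{\omega,\epsilon}=0$ for $i\ge1$.
\item[(R3)] The map $\epsilon\mapsto\L^n_{\omega,\epsilon}e\in\B_w$ is $C^k$, and for $j\le k$,
\[
\partial_\epsilon^j(\L^{n+1}_{\omega,\epsilon}e)=\sum_{i=0}^j\binom ji\L^{(i)}_{\sigma^n\omega,\epsilon}\,\partial_\epsilon^{j-i}(\L^n_{\omega,\epsilon}e).
\]
\end{enumerate}
Then, for $\omega$ in an invariant set of full measure, $h_{\omega,\epsilon}=\lim_n\L^n_{\sigma^{-n}\omega,\epsilon}e$ exists in $\B_0$ for all $\epsilon\in J$, and $\L_{\omega,\epsilon}h_{\omega,\epsilon}=h_{\sigma\omega,\epsilon}$. The map $\epsilon\mapsto h_{\omega,\epsilon}\in\B_w$ is $C^k$. Its derivatives $h^{(j)}_{\omega,\epsilon}$ lie in $\B_j$, and $\sup_{\epsilon\in J}\|h^{(j)}_{\omega,\epsilon}\|_{\B_j}$ has a tempered bound. For $1\le j\le k$ we have, in $\B_j$,
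\begin{equation}\label{formula}
h^{(j)}_{\omega,\epsilon}=\sum_{n=0}^\infty\L^n_{\sigma^{-n}\omega,\epsilon}\sum_{i=1}^j\binom ji\L^{(i)}_{\sigma^{-n-1}\omega,\epsilon}\,h^{(j-i)}_{\sigma^{-n-1}\omega,\epsilon}.
\end{equation}
\end{theorem}

\begin{proof}
We work on an invariant set of full measure on which the hypotheses hold. Abbreviate $\L_i=\L_{\sigma^{-i}\omega,\epsilon}$ and $v=\L_{n+1}e-e\in V_0$. Then
\[
u_n:=\L^{n+1}_{\sigma^{-n-1}\omega,\epsilon}e-\L^n_{\sigma^{-n}\omega,\epsilon}e=\L_1\cdots\L_nv .
\]
By (R3), $\partial_\epsilon^ju_n$ is a sum of $(n+1)^j$ terms, counted with multiplicity, of the form
\begin{equation}\label{term}
\L_1^{(j_1)}\cdots\L_n^{(j_n)}v^{(j_{n+1})},\qquad j_1+\dots+j_{n+1}=j .
\end{equation}
Here $v^{(0)}=v$, and $v^{(i)}=\L^{(i)}_{n+1}e$ for $i\ge1$. At most $j$ operators in \eqref{term} are differentiated. The others form at most $j+1$ consecutive blocks of total length at least $n-j$, and each block acts on a vector in one of the spaces $V_i$. By (R1), (R2) and \eqref{Ca}, the $\B_j$-norm of \eqref{term} is at most
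\[
2\|e\|_{\B_0}\big(C_a(\omega)e^{a(n+1)}\big)^{2k+2}e^{-\lambda(n-k)} .
\]
With $a=\lambda/(4k+4)$ we obtain a tempered $C'$ such that
\begin{equation}\label{un}
\sup_{\epsilon\in J}\|\partial_\epsilon^ju_n\|_{\B_j}\le C'(\omega)(n+1)^ke^{-\lambda n/2}\qquad(0\le j\le k).
\end{equation}
So the series $h_{\omega,\epsilon}=e+\sum_nu_n$ can be differentiated term by term $k$ times, and the $j$-th derived series converges in $\B_j$, uniformly on $J$. This proves existence, smoothness and the bounds.

Passing to the limit in (R3) gives
\[
h^{(j)}_{\sigma\omega,\epsilon}=\sum_{i=0}^j\binom ji\L^{(i)}_{\omega,\epsilon}h^{(j-i)}_{\omega,\epsilon}.
\]
For $j=0$ this is equivariance. For $j\ge1$, iterating $n$ times gives a partial sum of \eqref{formula} plus the remainder $\L^n_{\sigma^{-n}\omega,\epsilon}h^{(j)}_{\sigma^{-n}\omega,\epsilon}$. The remainder tends to zero in $\B_j$ by (R1), since $h^{(j)}$ lies in $V_j$ and has a tempered bound.
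\end{proof}

\section{Parameterized smooth cocycles}\label{smooth}

From now on $I$ is a bounded interval and $r>1$ is real. Norms of functions are computed in a fixed finite atlas, and norms of maps through a fixed embedding of $M$ in a Euclidean space.

\begin{definition}\label{def}
Let $0\le k<r-1$ be an integer. A \emph{parameterized cocycle of class $(r,k)$} is a map $\mathbf T\colon\Omega\to C^r(I\times M,M)$ such that $T_{\omega,\epsilon}(x):=\mathbf T(\omega)(\epsilon,x)$ is measurable in $\omega$, each $T_{\omega,\epsilon}$ is a local diffeomorphism, and for some log-integrable $K\ge1$,
\[
\|(DT_{\omega,\epsilon})^{-1}\|_\infty\le K(\omega),\qquad\|\partial_\epsilon^iT_{\omega,\epsilon}\|_{C^{r-i}}\le K(\omega)\quad(0\le i\le k)
\]
for all $\omega$ and $\epsilon$. It is \emph{of class $r$} if also $\|\mathbf T(\omega)\|_{C^r(I\times M)}\le K(\omega)$. In that case any $k<r-1$ may be used.
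\end{definition}

The transfer operator of a local diffeomorphism $T$ is
\[
\L_Tf(y)=\sum_{Tx=y}\frac{f(x)}{|\det DT(x)|}.
\]
We write $\L_{\omega,\epsilon}$ for that of $T_{\omega,\epsilon}$, and $\L^{(i)}_{\omega,\epsilon}f=\partial_\epsilon^i(\L_{\omega,\epsilon}f)$. These derivatives are computed in \S\ref{sec:der}. The sequence $\ell_n(\omega)=\|(DT^n_{\omega,\epsilon})^{-1}\|_\infty$ is submultiplicative, so the limit \eqref{chi} exists almost surely, and $-\chi(\epsilon)$ is the exponent of $(\ell_n)$.

\begin{theorem}\label{main}
Let $\mathbf T$ be of class $(r,k)$. The set $U=\{\epsilon\in I:\chi(\epsilon)>0\}$ is open in $I$, and there is one invariant set $\Omega'$ of full measure with the following properties.
\begin{enumerate}
\item[(i)] For all $\omega\in\Omega'$ and $\epsilon\in U$, the limit $h_{\omega,\epsilon}=\lim_n\L^n_{\sigma^{-n}\omega,\epsilon}1$ exists in $C^{r-1}$. For each $\epsilon\in U$ it is the unique equivariant density, up to null sets.
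\item[(ii)] For $\omega\in\Omega'$, the map $\epsilon\mapsto h_{\omega,\epsilon}\in L^1$ is $C^k$ on $U$, and its derivatives are given by \eqref{formula}. For each compact interval $J\subset U$ there is a tempered $C_J$ such that
\[
\sup_{\epsilon\in J}\|h^{(j)}_{\omega,\epsilon}\|_{C^{r-1-j}}\le C_J(\omega)\qquad(0\le j\le k).
\]
\item[(iii)] If $\mathbf T$ is of class $r$, then for every $s<r-1$ the function $(\epsilon,x)\mapsto h_{\omega,\epsilon}(x)$ belongs to $C^s(J\times M)$, with a tempered bound on its norm.
\end{enumerate}
Moreover, for each $\epsilon\in U$ the density $h_{\omega,\epsilon}$ is almost surely strictly positive.
\end{theorem}

\begin{remark}
By interpolation, (ii) implies that $\epsilon\mapsto h_{\omega,\epsilon}$ is $C^j$ with values in $C^t$ whenever $j\le k$ and $0\le t<r-1-j$. If $\mathbf T$ is of class $r$ for every $r$, then $h_{\omega,\epsilon}(x)$ is almost surely $C^\infty$ on $U\times M$.

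The cocycles of \cite{DGS} are of class $(r,2)$ with $r\ge4$. Their bounds are stated almost surely for each $\epsilon$, but extend from rational $\epsilon$ to all $\epsilon$ by continuity. They satisfy $\chi(\epsilon)\ge\int\log\underline\lambda\,d\P>0$, so $U=I$. For compact $J\ni0$, Taylor's formula and (ii) give
\[
\|h_{\omega,\epsilon}-h_{\omega,0}-\epsilon h^{(1)}_{\omega,0}\|_{C^{r-3}}\le\tfrac12C_J(\omega)\epsilon^2\qquad\text{for all $\omega\in\Omega'$ and $\epsilon\in J$.}
\]
The case $j=1$ of \eqref{formula} is the response formula of \cite{DGS}.
\end{remark}

For the second theorem, let $E^t$ denote either the H\"older spaces $C^t$, $0<t\le r-1$, or the Sobolev spaces $W^{t,p}$, with $p\in[1,\infty)$ fixed and $1\le t\le r-1$ an integer. A subscript $0$ denotes the subspace of functions of zero mean. We say that the cocycle \emph{loses memory on $E^t$ at $\epsilon$} if
\[
\|\L^n_{\omega,\epsilon}\|_{E_0^t\to E_0^t}\to0\quad\text{almost surely.}
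\]

\begin{theorem}\label{general}
Let $\mathbf T$ be of class $(r,k)$ and let $k<s\le r-1$, with $s$ an integer in the Sobolev case. Let $U$ be the set of parameters at which the cocycle loses memory on $E^s,E^{s-1},\dots,E^{s-k}$. Then $U$ is open in $I$, and conclusions (i) and (ii) of Theorem~\ref{main} hold with $E^{s-j}$ in place of $C^{r-1-j}$.
\end{theorem}

Both theorems are proved in \S\ref{sec:proofs}. Below, $P(L)$ denotes a bound of the form $cL^q$, where $c$ and $q$ depend only on $M$, $I$ and the fixed indices, and may change from line to line. Note that $P(K)$ is log-integrable.

\subsection{A Lasota--Yorke inequality}
For $t\ge0$, put
\[
R_t(T)=\sup_{y\in M}\sum_{Tx=y}\frac{\|DT(x)^{-1}\|^t}{|\det DT(x)|}.
\]
This is the quantity that governs essential spectral radii in \cite{GuLa}. It satisfies $R_t(S\circ T)\le R_t(S)R_t(T)$. The point of the following standard estimate is that $C_*$ does not depend on $T$.

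\begin{lemma}\label{LY}
Let $T$ be a local diffeomorphism with $\|T\|_{C^{t+1}}\le L$ and $\|(DT)^{-1}\|_\infty\le L$, where $L\ge1$. Then $\|\L_T\|_{E^t\to E^t}\le P(L)$. Moreover, there is $C_*=C_*(M,t)$ such that
\begin{equation}\label{eq:LY}
\|\L_Tf\|_{C^t}\le C_*R_t(T)\|f\|_{C^t}+P(L)\|f\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $t=l+\theta$ with $l$ an integer and $0\le\theta<1$. The map $T$ is a covering with $\int|\det DT|\,dm\le P(L)$ sheets. There is $\delta=1/P(L)$ such that, on any coordinate ball $\mathcal D$ of radius $\delta$, each inverse branch $\tau_j$ takes values in a single chart and satisfies
\[
\|\tau_j\|_{C^{t+1}}\le P(L),\qquad\sup_{\mathcal D}\|D\tau_j\|\le2\inf_{\mathcal D}\|D\tau_j\|.
\]
On $\mathcal D$ we have $\L_Tf=\sum_jg_j\cdot f\circ\tau_j$, where the Jacobians $g_j$ of $\tau_j$ have $C^t$ norm at most $P(L)$. By the chain rule,
\begin{equation}\label{chain}
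D^l(\L_Tf)=\sum_jg_j\,(D^lf\circ\tau_j)(D\tau_j,\dots,D\tau_j)+\mathcal Rf .
\end{equation}
Here $\mathcal Rf$ is a combination of the $D^if\circ\tau_j$ with $i<l$, whose coefficients have $C^\theta$ norm at most $P(L)$. This formula, its analogues for lower derivatives, and the bound $\|\L_T\|_{L^p\to L^p}\le P(L)$ give the first assertion.

If $\theta=0$, the sum in \eqref{chain} is bounded by $cR_t(T)\|f\|_{C^t}$, where $c$ depends only on the atlas and $t$. All remaining terms are bounded by $P(L)\|f\|_{C^{l-1}}$.

If $\theta>0$, compare \eqref{chain} at $y,y'\in\mathcal D$. The terms containing $D^lf(\tau_jy)-D^lf(\tau_jy')$ contribute at most
\[
c\sum_jg_j(y)\|D\tau_j(y)\|^{l+\theta}\|f\|_{C^t}|y-y'|^\theta\le cR_t(T)\|f\|_{C^t}|y-y'|^\theta .
\]
All other terms contribute at most $P(L)\|f\|_{C^l}|y-y'|^\theta$. For points at distance at least $\delta$, the H\"older quotient is at most $c\delta^{-\theta}\|\L_Tf\|_{C^l}\le P(L)\|f\|_{C^l}$.

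In both cases $\|\L_Tf\|_{C^t}\le cR_t(T)\|f\|_{C^t}+P(L)\|f\|_{C^{l'}}$ for an integer $l'<t$. Since $R_t(T)\ge1/P(L)$, we obtain \eqref{eq:LY} from the interpolation inequality $\|f\|_{C^{l'}}\le\eta\|f\|_{C^t}+P(1/\eta)\|f\|_{L^1}$, used with a suitable $\eta=1/P(L)$.
\end{proof}

\subsection{Loss of memory}

\begin{proposition}\label{open}
Let $\epsilon_0\in I$ and $E=E^t$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The cocycle loses memory on $E$ at $\epsilon_0$.
\item[(b)] $E=C^t$, the sequence $R_t(T^n_{\omega,\epsilon_0})$ has negative exponent, and almost surely
\[
\limsup_n\tfrac1n\log\|\L^n_{\omega,\epsilon_0}\|_{E_0\to L^1}<0.
\]
\end{enumerate}
Then there are a nonrandom neighbourhood $J$ of $\epsilon_0$ in $I$, a constant $\lambda>0$ and a tempered $C$ such that, almost surely,
\[
\|\L^n_{\omega,\epsilon}\|_{E_0\to E_0}\le C(\omega)e^{-\lambda n}\qquad\text{for all $\epsilon\in J$ and $n\ge0$.}
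\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{stab} with $V=E_0$ and $|\cdot|=\|\cdot\|_{L^1}$.

The map $(\epsilon,f)\mapsto\L^n_{\omega,\epsilon}f$ is continuous from $I\times L^1$ to $L^1$, and it is measurable in $\omega$. The norm of $E$ is lower semicontinuous for $L^1$ convergence. So the suprema defining $a_n^\delta$ can be taken over a fixed countable set of pairs $(\epsilon,f)$, and they are measurable. With Lemma~\ref{LY}, this gives (S1).

The unit ball of $E$ is precompact in $L^1$, so the same continuity gives $w_n=\|\L^n_{\omega,\epsilon_0}\|_{E_0\to L^1}$. Hence (S3) holds by assumption in case (b), and by Lemma~\ref{king}(b) in case (a).

To prove (S2), fix $N$ and $\omega$, and write $S_\epsilon=T^N_{\omega,\epsilon}$ and $K_N=\prod_{i<N}K(\sigma^i\omega)$. The bounds $P$ may now depend on $N$. The $C^r$ norm of $S_\epsilon$ and the supremum norm of $(DS_\epsilon)^{-1}$ are at most $P(K_N)$.

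In case (b), $R_t(S_\epsilon)$ is continuous in $\epsilon$. So \eqref{eq:LY} gives the inequality in (S2) near $\epsilon_0$, with $\alpha=2C_*R_t(S_{\epsilon_0})$ and $\beta=P(K_N)$. For large $N$ we have $\int\log\alpha\,d\P<0$.

In case (a), lift the homotopy $\epsilon\mapsto S_\epsilon$ through the covering $S_{\epsilon_0}$. This gives maps $\phi_\epsilon\colon M\to M$ with
\[
S_\epsilon=S_{\epsilon_0}\circ\phi_\epsilon,\qquad\phi_{\epsilon_0}=\Id .
\]
Locally, $\phi_\epsilon$ is $S_\epsilon$ followed by an inverse branch of $S_{\epsilon_0}$. Hence $\|\phi_\epsilon\|_{C^r}\le P(K_N)$, and $\phi_\epsilon\to\Id$ in $C^{\lfloor r\rfloor}$ as $\epsilon\to\epsilon_0$. For $\epsilon$ close to $\epsilon_0$, the map $\phi_\epsilon$ is therefore a diffeomorphism, and
\begin{equation}\label{phi}
\|\L_{\phi_\epsilon}f\|_E\le C'\|f\|_E+P(K_N)\|f\|_{L^1},
\end{equation}
where $C'$ depends \emph{neither on $N$ nor on $\omega$}. In the H\"older case this follows from \eqref{eq:LY}, since $R_t(\phi_\epsilon)\to1$. In the Sobolev case it follows from the first part of Lemma~\ref{LY}, since $t+1\le\lfloor r\rfloor$.

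Now $\L^N_{\omega,\epsilon}=\L^N_{\omega,\epsilon_0}\L_{\phi_\epsilon}$, and $\L_{\phi_\epsilon}$ preserves $E_0$. So \eqref{phi} gives the inequality in (S2) with
\[
\alpha=C'\|\L^N_{\omega,\epsilon_0}\|_{E_0\to E_0},\qquad\beta=P(K_N).
\]
By Lemma~\ref{king}(b), $\int\log\alpha\,d\P<0$ for large $N$.
\end{proof}

The next lemma concerns a fixed parameter. Estimates of this kind go back to \cite{Buzzi,Kifer,MSU}; we give a coupling proof in the spirit of \cite{SS}.

\begin{lemma}\label{coupling}
If $\chi(\epsilon_0)>0$, then condition (b) of Proposition~\ref{open} holds for every $0<t\le r-1$. Moreover, almost surely the functions $\L^n_{\sigma^{-n}\omega,\epsilon_0}1$ are bounded below by a positive constant independent of $n$.
\end{lemma}

\begin{proof}
We omit $\epsilon_0$ from the notation. Let $\theta=\min\{t,1\}$, let $[\,\cdot\,]$ denote the $\theta$-H\"older constant, and put $\Delta=(\operatorname{diam}M)^\theta$ and $b(\omega)=[\log|\det DT_\omega|]\le P(K(\omega))$.

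Join $y,y'\in M$ by a minimizing geodesic and lift it through $T^n_{\sigma^{-n}\omega}$. This pairs the preimages of $y$ and $y'$. At time $-i$, paired orbits are at distance at most $\ell_i(\sigma^{-i}\omega)d(y,y')$. Hence, for $f>0$,
\[
[\log\L^n_{\sigma^{-n}\omega}f]\le\ell_n(\sigma^{-n}\omega)^\theta[\log f]+\sum_{i=1}^nb(\sigma^{-i}\omega)\ell_i(\sigma^{-i}\omega)^\theta .
\]
By Lemma~\ref{king}(a) and the temperedness of $K$, there are $\lambda>0$ and a finite random variable $Q$ such that
\begin{equation}\label{cone}
[\log\L^n_{\sigma^{-n}\omega}f]\le Q(\omega)\big(1+e^{-\lambda n}[\log f]\big).
\end{equation}
Taking $f=1$ gives $e^{-Q(\omega)\Delta}\le\L^n_{\sigma^{-n}\omega}1\le e^{Q(\omega)\Delta}$, which proves the last assertion. By Lemma~\ref{king}(c), $R_0(T^n_\omega)=\|\L^n_\omega1\|_\infty$ has exponent at most $0$. Since $R_t(T^n_\omega)\le\ell_n(\omega)^tR_0(T^n_\omega)$, the exponent of $R_t(T_\omega^n)$ is at most $-t\chi<0$.

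Choose $q>0$ such that $G=\{Q\le q\}$ has positive measure, and $n_0\ge1$ with $4qe^{-\lambda n_0}\le1$. Let $\mathcal C$ be the set of positive probability densities $f$ with $[\log f]\le4q$, and put $\kappa=\frac12e^{-2q\Delta}$.

Suppose that $f\in\mathcal C$, $n\ge n_0$ and $\sigma^n\omega\in G$. By \eqref{cone}, $g=\L^n_\omega f$ satisfies $[\log g]\le2q$, so $g\ge2\kappa$. The function $u\mapsto\log(e^u-\kappa)$ has derivative at most $2$ where $e^u\ge2\kappa$. Therefore $(g-\kappa)/(1-\kappa)\in\mathcal C$. It follows that for $f_1,f_2\in\mathcal C$,
\[
\L^n_\omega(f_1-f_2)=(1-\kappa)(\tilde f_1-\tilde f_2)\quad\text{with }\tilde f_1,\tilde f_2\in\mathcal C .
\]
Repeat this at every $n_0$-th visit of the orbit of $\omega$ to $G$. Transfer operators contract $L^1$, so
\[
\|\L^n_\omega(f_1-f_2)\|_{L^1}\le2(1-\kappa)^{\lfloor N_n(\omega)/n_0\rfloor},
\]
where $N_n(\omega)$ counts the visits to $G$ at times $1,\dots,n$. Almost surely $N_n/n\to\P(G)>0$. Finally, there is $c>0$ such that $1+cf\in\mathcal C$ for all $f$ in the unit ball of $C_0^t$. Taking $f_1=1+cf$ and $f_2=1$ completes the proof.
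\end{proof}

\begin{example}
Theorem~\ref{general} applies to maps with saddles. On $\mathbb T^2$, let $\phi$ be a smooth twist $(\rho,\vartheta)\mapsto(\rho,\vartheta+\Theta(\rho))$ supported in a disc of radius $1/10$. Choose $\Theta$ so that $\max\rho|\Theta'|=8$, the maximum being attained at a radius where $\Theta\equiv\pi/2\pmod\pi$. At a point $x_0$ of that radius, $D\phi$ has determinant $1$ and trace $\pm8$.

Let $T=4\phi+c$, with $c$ chosen so that $Tx_0=x_0$. Then $DT(x_0)$ has an eigenvalue of modulus $4(4-\sqrt{15})<1$, so $\chi<0$. On the other hand, $\det DT=16$, and each point has at most one preimage in the disc, where $\|(DT)^{-1}\|\le3$. Thus $R_t(T)\le4^{-t}+3^t/16<1$ for $t=1,2$. Since the Jacobian is constant, $\|\nabla\L_Tf\|_\infty\le R_1(T)\|\nabla f\|_\infty$. So condition (b) of Proposition~\ref{open} holds for $t=1,2$. Every family of class $(3,1)$ with $T_{\omega,0}=T$ therefore has quenched linear response near $\epsilon=0$.
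\end{example}

\subsection{Derivative operators}\label{sec:der}
Let $k\ge1$, fix $\omega$, and omit it from the notation. Define
\[
Y_\epsilon=(DT_\epsilon)^{-1}\partial_\epsilon T_\epsilon,\qquad Af=-\operatorname{div}(fY_\epsilon).
\]
The map $(\epsilon,x)\mapsto(\epsilon,T_\epsilon x)$ has $C^r$ inverse branches. So if $u$ is jointly $C^j$ in $(\epsilon,x)$, with $j\le r-1$, then so is $\L_\epsilon u$. For $j\ge1$, differentiate the identity $\int\varphi\,\L_\epsilon u\,dm=\int(\varphi\circ T_\epsilon)u\,dm$, use $\partial_\epsilon(\varphi\circ T_\epsilon)=d(\varphi\circ T_\epsilon)(Y_\epsilon)$, and integrate by parts. This gives $\partial_\epsilon(\L_\epsilon u)=\L_\epsilon(\partial_\epsilon u+Au)$.

Set $A_0=\Id$ and $A_{i+1}=AA_i+\partial_\epsilon A_i$, where $\partial_\epsilon$ acts on the coefficients. By induction,
\begin{equation}\label{leibniz}
\partial_\epsilon^j(\L_\epsilon u)=\sum_{i=0}^j\binom ji\L_\epsilon A_i\,\partial_\epsilon^{j-i}u .
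\end{equation}
In particular $\L^{(i)}_\epsilon=\L_\epsilon A_i$, and we use this formula on all the spaces $E^t$ with $t\ge i$.

For $1\le i\le k$, the operator $A_i$ is a differential operator of order at most $i$ in divergence form. Its coefficients are polynomials in the derivatives $\partial_\epsilon^a\partial_x^\beta Y$ with $a\le i-1$ and $a+|\beta|\le i$. By Definition~\ref{def}, their $C^{r-1-i}$ norms are at most $P(K)$. With Lemma~\ref{LY}, we obtain
\begin{equation}\label{Li}
\|\L^{(i)}_{\omega,\epsilon}\|_{E^t\to E_0^{t-i}}\le P(K(\omega))\qquad(1\le i\le k,\ i<t\le r-1).
\end{equation}

\subsection{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\B_j=E^{s-j}$, $\B_w=L^1$, $\psi(f)=\int f\,dm$ and $e=1$. By Proposition~\ref{open}(a), every point of $U$ has a neighbourhood $J$ in $I$ on which (R1) holds. In particular $J\subset U$, so $U$ is open. Condition (R2) follows from Lemma~\ref{LY} and \eqref{Li}, and (R3) from \eqref{leibniz}. So Theorem~\ref{resp} applies on $J$. Countably many such intervals cover $U$, which gives $\Omega'$. Finitely many cover a compact subinterval, which gives $C_J$.

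Each $h_{\omega,\epsilon}$ is a limit of probability densities, measurable in $\omega$. Let $(g_\omega)$ be another equivariant density at $\epsilon\in U$. Since $E_0^s$ is dense in $L_0^1$ and transfer operators contract $L^1$, almost surely
\[
\|g_{\sigma^n\omega}-h_{\sigma^n\omega,\epsilon}\|_{L^1}=\|\L^n_{\omega,\epsilon}(g_\omega-h_{\omega,\epsilon})\|_{L^1}\to0 .
\]
The left side is stationary in $n$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\chi(\epsilon)=\sup_n\big(-\frac1n\int\log\ell_n\,d\P\big)$. Each integral is continuous in $\epsilon$ by dominated convergence, so $U$ is open. By Lemma~\ref{coupling} and Proposition~\ref{open}(b), the cocycle loses memory on every $C^t$, $0<t\le r-1$, at every $\epsilon\in U$. Theorem~\ref{general} with $s=r-1$ gives (i) and (ii), and Lemma~\ref{coupling} gives positivity.

For (iii), take $k$ to be the largest integer below $r-1$. It suffices to treat $s=k+\theta$ for a sequence of $\theta>0$ increasing to $r-1-k$. We claim that for $0\le i\le k$ and $i+\theta<t\le r-1$,
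\begin{equation}\label{holder}
\|\L^{(i)}_{\omega,\epsilon}-\L^{(i)}_{\omega,\epsilon'}\|_{C^t\to C_0^{t-i-\theta}}\le P(K(\omega))|\epsilon-\epsilon'|^\theta .
\end{equation}
Indeed, apply the chain rule to the inverse branches of $(\epsilon,x)\mapsto(\epsilon,T_{\omega,\epsilon}x)$. It shows that $(\epsilon,x)\mapsto\L_{\omega,\epsilon}f(x)$ has $C^t(I\times M)$ norm at most $P(K)\|f\|_{C^t}$. So $u=\L^{(i)}_{\omega,\epsilon}f$ satisfies the same bound in $C^{t-i}(I\times M)$. Now use the elementary H\"older estimate
\[
\|u(\epsilon,\cdot)-u(\epsilon',\cdot)\|_{C^{t-i-\theta}}\le c\,|\epsilon-\epsilon'|^\theta\|u\|_{C^{t-i}(I\times M)} .
\]

By compactness of $J$, the conclusion of Proposition~\ref{open} holds on all of $J$ for the finitely many spaces $C^{r-1-j}$ and $C^{r-1-j-\theta}$, $0\le j\le k$. The difference between the values of \eqref{term} at $\epsilon$ and $\epsilon'$ telescopes into $n+1$ products. In each of them one factor is a difference as in \eqref{holder}, the factors to its left are taken at $\epsilon$, and those to its right at $\epsilon'$. The count that led to \eqref{un} applies with at most one more exceptional factor and one more block. It gives $\lambda>0$ and a tempered $C''$ such that
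\[
\|\partial_\epsilon^ju_n(\epsilon)-\partial_\epsilon^ju_n(\epsilon')\|_{C^{r-1-j-\theta}}\le C''(\omega)(n+1)^{k+1}e^{-\lambda n/2}|\epsilon-\epsilon'|^\theta .
\]
Summing over $n$, we see that $\epsilon\mapsto h^{(j)}_{\omega,\epsilon}$ is $\theta$-H\"older with values in $C^{k-j}$. By (ii), it is also bounded in $C^{k-j+\theta}$. Hence all partial derivatives of $h_{\omega,\epsilon}(x)$ of total order at most $k$ are $\theta$-H\"older in $(\epsilon,x)$, with tempered constants. Only countably many pairs $(J,\theta)$ are needed, so one set $\Omega'$ suffices.
\end{proof}

\section{The expansion condition on the circle}\label{sec:circle}

Let $M=\mathbb S^1=\R/\Z$, and let $(T_\omega)$ be a cocycle of class $r>1$ that does not depend on a parameter. The following theorem is related to Ma\~n\'e's hyperbolicity theorem for a single one-dimensional map \cite{Mane}.

\begin{theorem}\label{circle}
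Assume that $\P(|\deg T_\omega|\ge2)>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\chi>0$.
\item[(b)] There is an equivariant density that is almost surely continuous and strictly positive.
\item[(c)] There is $\delta>0$ such that almost surely $m\{x:|(T^n_\omega)'(x)|\le e^{\delta n}\}\le e^{-\delta n}$ for all large $n$.
\end{enumerate}
If $(\Omega,\mathcal F,\P)$ is a nonatomic Lebesgue space, they are also equivalent to:
\begin{enumerate}
\item[(d)] Every parameterized cocycle of class $r$ with $T_{\omega,0}=T_\omega$ has, for all small $\epsilon$, an equivariant density that is positive almost everywhere.
\end{enumerate}
The equivalence of (a) and (c) does not require the assumption on the degree.
\end{theorem}

We need two observations. First, let $\theta=\min\{1,r-1\}$, and let $b(\omega)\le P(K(\omega))$ be the $\theta$-H\"older constant of $\log|T_\omega'|$. Suppose that $A$ is an arc containing $x$ and that
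\begin{equation}\label{dist}
\sum_{j<n}b(\sigma^j\omega)\big(e\,m(A)\,|(T^j_\omega)'(x)|\big)^\theta\le1 .
\end{equation}
Then induction on $j$ gives $|(T^j_\omega)'|\le e\,|(T^j_\omega)'(x)|$ on $A$ for all $j\le n$.

Second, let $h$ be an equivariant density that is positive almost everywhere, and put
\[
\mathcal J_\omega=\frac{(h_{\sigma\omega}\circ T_\omega)\,|T_\omega'|}{h_\omega},\qquad
\mathcal J^n_\omega=\prod_{i<n}\mathcal J_{\sigma^i\omega}\circ T^i_\omega=\frac{(h_{\sigma^n\omega}\circ T^n_\omega)\,|(T^n_\omega)'|}{h_\omega}.
\]
Equivariance says that $\sum_{T_\omega x=y}1/\mathcal J_\omega(x)=1$ for a.e.\ $y$. So $\mathcal J_\omega\ge1$ almost everywhere, with strict inequality when $|\deg T_\omega|\ge2$.

\begin{lemma}\label{cover}
Suppose that $\P(|\deg T_\omega|\ge2)>0$ and that there is an almost everywhere positive equivariant density. Then almost surely $\int_A|(T^n_\omega)'|\,dm\to\infty$ for every arc $A$.
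\end{lemma}

\begin{proof}
The skew product preserves the measure $h_\omega\,dm\,d\P$. By ergodicity of $\sigma$, almost every orbit visits $\{\mathcal J>1\}$. By Poincar\'e recurrence, it visits $\{\mathcal J>1+1/q\}$ infinitely often for some $q\in\N$. Hence $\mathcal J^n_\omega\uparrow\infty$ almost everywhere. Since $h_{\sigma^n\omega}$ has integral one, monotone convergence gives
\[
1+\int_A|(T^n_\omega)'|\,dm\ge\int_A(h_{\sigma^n\omega}\circ T^n_\omega)|(T^n_\omega)'|\,dm=\int_A\mathcal J^n_\omega h_\omega\,dm\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
By Theorem~\ref{main}, (a) implies (b) and (d). It implies (c) with any $\delta<\chi$.

\emph{(b) implies (a).} Now $\mathcal J_\omega$ is continuous, so $\min\mathcal J_\omega\ge1$, with strict inequality when $|\deg T_\omega|\ge2$. Moreover,
\[
\min|(T^n_\omega)'|\ge\frac{\min h_\omega}{\max h_{\sigma^n\omega}}\prod_{i<n}\min\mathcal J_{\sigma^i\omega}.
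\]
Letting $n\to\infty$ along times at which $\max h_{\sigma^n\omega}$ stays bounded, we get $\chi\ge\int\log\min\mathcal J_\omega\,d\P>0$.

\emph{(c) implies (a).} Suppose that $\chi\le0$, and fix $\eta>0$. Let $x_n$ minimize $|(T^n_\omega)'|$. By Lemma~\ref{king}(a), almost surely, for large $n$ and all $j\le n$,
\[
|(T^j_\omega)'(x_n)|\le\frac{\ell_{n-j}(\sigma^j\omega)}{\ell_n(\omega)}\le C(\sigma^j\omega)e^{(\eta-\chi)(n-j)}e^{(\chi+\eta)n}\le e^{3\eta n}.
\]
Also $b(\sigma^j\omega)\le e^{\eta n}$ for these $j$. So for large $n$, \eqref{dist} holds for an arc $A\ni x_n$ of length $e^{-(3+2/\theta)\eta n}$. On this arc $|(T^n_\omega)'|\le e^{1+3\eta n}$. This contradicts (c) once $(3+2/\theta)\eta<\delta$.

\emph{(d) implies (a).} Suppose that (d) holds and $\chi\le0$. Applying (d) to the constant family shows that Lemma~\ref{cover} applies to $(T_\omega)$. Fix $0<\eta\le1/16$. We first construct a measurable $p\colon\Omega\to\mathbb S^1$ with
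\begin{equation}\label{pseudo}
d(T_\omega p_\omega,p_{\sigma\omega})\le\eta,\qquad\int\log|T_\omega'(p_\omega)|\,d\P\le\eta .
\end{equation}
There are $L\in\N$, $c>0$ and a set $G$ of positive measure such that, for $\omega\in G$, the map $T^L_\omega$ sends every arc of length $\eta$ onto $\mathbb S^1$, and
\[
\max|(T^L_\omega)'|\le e^c,\qquad\min|(T^n_{\sigma^L\omega})'|\le e^{c+\eta n/2}\quad(n\ge0).
\]
By Rokhlin's lemma, $G$ has a subset $F$ of positive measure whose first return time satisfies $\tau\ge N$, where $N>\max\{L,4c/\eta\}$.

For $\omega\in F$, choose measurably a minimizer $x_\omega$ of $|(T^{\tau(\omega)-L}_{\sigma^L\omega})'|$, and put $p_{\sigma^i\omega}=T^{i-L}_{\sigma^L\omega}x_\omega$ for $L\le i<\tau(\omega)$. In particular, $p_{\sigma^{-1}\omega}$ is now defined for a.e.\ $\omega\in F$. Next choose $p_\omega$ measurably, within $\eta$ of $T_{\sigma^{-1}\omega}p_{\sigma^{-1}\omega}$, so that $T^L_\omega p_\omega=x_\omega$. Put $p_{\sigma^i\omega}=T^i_\omega p_\omega$ for $0<i<L$. The first part of \eqref{pseudo} holds by construction. The second follows from Kac's formula:
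\[
\int\log|T_\omega'(p_\omega)|\,d\P=\int_F\log|(T^{\tau(\omega)}_\omega)'(p_\omega)|\,d\P\le\frac{2c}N+\frac\eta2\le\eta .
\]

Let $d_\omega\in[-\eta,\eta]$ represent $p_{\sigma\omega}-T_\omega p_\omega$, and define
\[
u^\eta_\omega(y)=d_\omega-\frac\eta\pi\sin2\pi(y-T_\omega p_\omega),\qquad\tilde T_\omega=(\Id+u^\eta_\omega)\circ T_\omega .
\]
Then $\tilde T_\omega p_\omega=p_{\sigma\omega}$, and the Lyapunov exponent along $p$ is at most $\eta+\log(1-2\eta)<0$. So for $\tilde T$, a small enough arc $A\ni p_\omega$ satisfies \eqref{dist} for all $n$, and $\int_A|(\tilde T^n_\omega)'|\,dm\to0$. By Lemma~\ref{cover}, $\tilde T$ has no almost everywhere positive equivariant density.

Finally, take a smooth $\zeta\colon\R\to[0,1]$ supported in $(3/4,3/2)$ with $\zeta(1)=1$. Put $\eta_q=2^{-q^2}$ and
\[
T_{\omega,\epsilon}=\Big(\Id+\sum_{q\ge2}\zeta(2^q\epsilon)\,u_\omega^{\eta_q}\Big)\circ T_\omega .
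\]
The summands have disjoint supports in $\epsilon$. The sum is $C^\infty$ in $(\epsilon,y)$, with each derivative bounded uniformly in $\omega$, and its $y$-derivative is at most $1/8$ in modulus. So this family is of class $r$. It violates (d) at every $\epsilon=2^{-q}$.
\end{proof}

For independent maps, the minimum over $x$ can be moved outside the expectation. The resulting condition is the pointwise notion of expansion on average, used for instance in \cite{DD}.

\begin{cor}\label{iid}
Suppose that $\sigma$ is a Bernoulli shift, that $T_\omega$ depends only on $\omega_0$, and that for some $N$,
\[
\inf_{x\in\mathbb S^1}\int\log|(T^N_\omega)'(x)|\,d\P(\omega)>0 .
\]
Then $\chi>0$. Hence Theorem~\ref{main} applies near $\epsilon=0$ to every family of class $(r,k)$ with $T_{\omega,0}=T_\omega$.
\end{cor}

\begin{proof}
Denote the infimum by $4c$, and let $H=\sum_{i<N}\log K\circ\sigma^i$, so that $|\log|(T^N_\omega)'||\le H(\omega)$. Choose $L$ with $\int(H-L)^+d\P<c$. Let $\xi_j(\omega,x)$ be $\log|(T^N_{\sigma^{jN}\omega})'(T^{jN}_\omega x)|$ truncated to $[-L,L]$.

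For fixed $x$, the conditional expectation of $\xi_j$ given $\omega_0,\dots,\omega_{jN-1}$ is at least $3c$. By Azuma's inequality, $\P(\sum_{j<n}\xi_j\le2cn)\le e^{-2c'n}$, with $c'>0$ independent of $x$. By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
m\Big\{x:\sum_{j<n}\xi_j(\omega,x)\le2cn\Big\}\le e^{-c'n}\quad\text{for large $n$.}
\]
By Birkhoff's theorem, almost surely for large $n$ and all $x$,
\[
\log|(T^{nN}_\omega)'(x)|\ge\sum_{j<n}\xi_j-\sum_{j<n}(H-L)^+(\sigma^{jN}\omega)\ge\sum_{j<n}\xi_j-cn .
\]
Fewer than $N$ further steps change the left side by $o(n)$. This gives condition (c) of Theorem~\ref{circle}.
\end{proof}

\begin{example}
Let $T_\omega(x)=2x+\frac a{2\pi}\sin2\pi x+\omega_0$, with the $\omega_i$ independent and uniform on $\mathbb S^1$, and $1<a<2$. Every map has minimal derivative $2-a<1$, so \eqref{old} fails. But $T^j_\omega x$ is uniformly distributed for $j\ge1$, and
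\[
\int_0^1\log(2+a\cos2\pi x)\,dx=\log\frac{2+\sqrt{4-a^2}}2>0 .
\]
So Corollary~\ref{iid} applies with $N$ large, and the quenched response is $C^\infty$ in $a$ on the whole range $1<a<2$.
\end{example}

\appendix
\section{Three examples showing the limits of the main theorem}

\subsection{Linear response can fail for $C^2$ families}
Let $\Omega$ be a point. For $G$ in the closed unit ball $\mathcal G$ of $C^2(\mathbb S^1,\R)$ and $|\epsilon|\le1/2$, put
\[
T^G_\epsilon(x)=2x+\tfrac12\big(G(x+\epsilon)-G(x-\epsilon)\big).
\]
This family is jointly $C^2$ and satisfies $(T_\epsilon^G)'\ge3/2$. Let $h^G_\epsilon$ be its invariant density, and let $\Phi(G,\epsilon)=\int\cos(2\pi x)h^G_\epsilon\,dm$. Note that $\Phi(G,0)=0$.

\begin{proposition}
For generic $G\in\mathcal G$, the quotient $\Phi(G,\epsilon)/\epsilon$ is unbounded as $\epsilon\to0$.
\end{proposition}

\begin{proof}
By \eqref{cone}, whose constants are uniform here, the densities $h_\epsilon^G$ are uniformly Lipschitz. By their uniqueness, $\Phi$ is continuous in $G$. So the sets
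\[
Z_L=\{G\in\mathcal G:|\Phi(G,\epsilon)|\le L|\epsilon|\text{ for all }\epsilon\}
\]
are closed. By Baire's theorem it suffices to show that they have empty interior. For smooth $G$, formula \eqref{formula} gives
\[
\partial_\epsilon\Phi(G,0)=-\frac12\sum_{n\ge1}\int G''(x)\cos(2\pi2^nx)\,dm=:\Xi(G).
\]
If $Z_L$ had an interior point, linearity would give $|\Xi(G)|\le c\|G\|_{C^2}$ for all smooth $G$.

To rule this out we use a classical complex Riesz product. Let $G$ have zero mean and
\[
G''(x)=\operatorname{Im}\prod_{n=1}^N\big(1+iN^{-1/2}\cos(2\pi4^nx)\big).
\]
The right side has zero mean and modulus at most $e^{1/2}$. Its frequencies are signed sums of distinct powers of $4$, and such representations are unique. The only powers of $2$ among them are $4,\dots,4^N$, each with cosine coefficient $N^{-1/2}$. Thus $\Xi(G)=-\frac14\sqrt N$, while $\|G\|_{C^2}$ stays bounded.
\end{proof}

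\subsection{Analytic families need not respond analytically}
The last two examples use Blaschke products $B_{\omega,\epsilon}$ acting on the unit circle in $\mathbb C$. Such cocycles, and their random fixed points in the disc, are studied in \cite{GTQ,GTO}. Let $\Omega=\{0,1\}^{\Z}$ carry the fair Bernoulli measure. By Theorem~\ref{main}(i) and the mean value property,
\[
z_\omega(\epsilon):=\int z\,h_{\omega,\epsilon}(z)\,dm(z)=\lim_{n\to\infty}B^n_{\sigma^{-n}\omega,\epsilon}(0).
\]
So $z_\omega$ depends only on $(\omega_i)_{i<0}$, and $z_{\sigma\omega}(\epsilon)=B_{\omega,\epsilon}(z_\omega(\epsilon))$.

Let $M_a(z)=(z+a)/(1+az)$. For real $|a|<1$, its minimal expansion on the circle is $(1-|a|)/(1+|a|)$. In the coordinate $W=(1+z)/(1-z)$, it is multiplication by $(1+a)/(1-a)$. Both families below satisfy the hypotheses of \cite{DGS}.

\begin{proposition}
For $|\epsilon|<1/4$, let $B_{\omega,\epsilon}(z)=z^2$ if $\omega_0=0$, and $B_{\omega,\epsilon}=M_\epsilon$ if $\omega_0=1$. Almost surely, $z_\omega(\epsilon)$ is $C^\infty$ in $\epsilon$ but is not analytic at $0$.
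\end{proposition}

\begin{proof}
Since $2\cdot\frac35>1$, condition \eqref{old} holds, and smoothness follows from Theorem~\ref{main}. Note that $z_\omega(0)=0$.

Suppose that $z_\omega$ is analytic at $0$ with positive probability. Then, for some $0<\rho<1/4$, the following event $\mathcal E$ has positive probability: $z_\omega$ extends from $(-\rho,\rho)$ to a holomorphic function on $\{|\epsilon|<\rho\}$ bounded by $1/2$. This event is measurable by Montel's theorem, and it depends only on $(\omega_i)_{i<0}$.

For $\omega\in\mathcal E$, Schwarz's lemma gives $|z_\omega(\epsilon)|\le|\epsilon|/(2\rho)$. Hence, as $L\to\infty$, the $W$-coordinate of $M_{u/L}^L(z_\omega(u/L))$ tends to $e^{2u}$, uniformly in $|u|\le1$ and $\omega\in\mathcal E$. We have $e^{2u}=i$ at $u=i\pi/4$, and $W=i$ corresponds to $z=i$. By Rouch\'e's theorem, we can fix $L$ such that each $\omega\in\mathcal E$ has a complex $\epsilon_\omega$, $|\epsilon_\omega|<\rho$, with $M^L_{\epsilon_\omega}(z_\omega(\epsilon_\omega))=i$.

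By independence, with positive probability $\omega\in\mathcal E$, $\omega_0=\dots=\omega_{L-1}=1$ and $\omega_L=\omega_{L+1}=0$. For almost every such $\omega$ there is $n\ge L+2$ with $\sigma^n\omega\in\mathcal E$. The function $\epsilon\mapsto B^n_{\omega,\epsilon}(z_\omega(\epsilon))$ is meromorphic on $\{|\epsilon|<\rho\}$ and agrees with $z_{\sigma^n\omega}$ for real $\epsilon$. It is therefore bounded by $1/2$. But it equals $1$ at $\epsilon_\omega$, because $i^4=1$ and both maps fix $1$. This is a contradiction.
\end{proof}

\subsection{Annealed response can fail for independent maps}
The first example of quenched response without annealed response is in \cite[Appendix A]{DGS}. It uses a suspension with a heavy-tailed roof function. The phenomenon already occurs for independent choices between two maps.

\begin{proposition}
Let $B_{\omega,\epsilon}(z)=e^{i\epsilon}z^9$ if $\omega_0=0$, and $B_{\omega,\epsilon}=e^{i\epsilon}M_{1/2}$ if $\omega_0=1$. The quenched response is almost surely $C^\infty$. However,
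\[
\epsilon\mapsto\iint\operatorname{Re}z\;h_{\omega,\epsilon}(z)\,dm(z)\,d\P(\omega)
\]
is not $\gamma$-H\"older at $0$ for any $\gamma>\log8/\log9$. In particular it is not differentiable at $0$, and the bound $C_J$ in Theorem~\ref{main} cannot be integrable if $0$ is interior to $J$.
\end{proposition}

\begin{proof}
Since $9\cdot\frac13>1$, Theorem~\ref{main} applies on $[-\pi,\pi]$. Replace $e^{i\epsilon}$ by a variable $w$, and regard $z_\omega$ as a function of $w$. The functions $w\mapsto B^n_{\sigma^{-n}\omega}(0)$ are holomorphic near the closed unit disc and bounded by $1$ on it. Almost surely they converge at every point of the unit circle, so they converge in the disc as well. Therefore $F(w)=\int\operatorname{Re}z_\omega(w)\,d\P$ is the Poisson integral of the function in the statement.

For $0<w\le1$, both maps preserve $[0,1]$ and are increasing in $z$ and in $w$. So $0\le z_\omega(w)\le z_\omega(1)$. Consider the event
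\[
\omega_{-1}=\dots=\omega_{-n}=0,\qquad\omega_{-n-1}=\dots=\omega_{-3n}=1,
\]
which has probability $8^{-n}$. On it, $y=z_{\sigma^{-n}\omega}$ satisfies
\[
y(w)\le w\,y(1),\qquad y(1)\ge M_{1/2}^{2n}(0)=\frac{9^n-1}{9^n+1}.
\]
Hence $z_\omega(1)=y(1)^{9^n}$ is bounded below by a positive constant independent of $n$, and $z_\omega(w)\le w^{9^n}z_\omega(1)$. For $w=1-9^{-n}$ we conclude that
\[
F(1)-F(w)\ge c\,8^{-n}=c\,(1-w)^{\log8/\log9}.
\]
If $|F(e^{i\epsilon})-F(1)|=O(|\epsilon|^\gamma)$ with $\log8/\log9<\gamma<1$, the Poisson formula would give $|F(w)-F(1)|=O((1-w)^\gamma)$ as $w\uparrow1$. This is impossible. Finally, an integrable $C_J$ would make the annealed average Lipschitz on $J$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Arnold} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BRS} W. Bahsoun, M. Ruziboev and B. Saussol, \emph{Linear response for random dynamical systems}, Adv. Math. 364 (2020), 107011.

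\bibitem{Baladi} V. Baladi, \emph{Linear response, or else}, Proc. ICM Seoul 2014, Vol. III, 525--545.

\bibitem{Buzzi} J. Buzzi, \emph{Exponential decay of correlations for random Lasota--Yorke maps}, Comm. Math. Phys. 208 (1999).

\bibitem{Crimmins} H. Crimmins, \emph{Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles}, arXiv:1912.03008.

\bibitem{CN} H. Crimmins and Y. Nakano, \emph{A spectral approach to quenched linear and higher-order response for partially hyperbolic dynamics}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem{DD} J. DeWitt and D. Dolgopyat, \emph{Expanding on average diffeomorphisms of surfaces: exponential mixing}, preprint, 2024.

\bibitem{DGS} D. Dragi\v cevi\'c, P. Giulietti and J. Sedro, \emph{Quenched linear response for smooth expanding on average cocycles}, Comm. Math. Phys. 399 (2023); arXiv:2112.14984.

\bibitem{DH1} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Effective quenched linear response for random dynamical systems}, arXiv:2403.04907.

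\bibitem{DH2} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Quenched and annealed linear response for some partially hyperbolic skew products}, arXiv:2604.20402.

\bibitem{DS} D. Dragi\v cevi\'c and J. Sedro, \emph{Statistical stability and linear response for random hyperbolic dynamics}, arXiv:2007.06088.

\bibitem{FGTQ} G. Froyland, C. Gonz\'alez-Tokman and A. Quas, \emph{Stability and approximation of random invariant densities for Lasota--Yorke map cocycles}, arXiv:1212.2247.

\bibitem{GaLu} S. Galatolo and V. Lucarini, \emph{A mathematical framework for linear response theory for nonautonomous systems}, arXiv:2603.19509.

\bibitem{GTO} C. Gonz\'alez-Tokman and R. Oldfield, \emph{Average measure theoretic entropy for a family of expanding on average random Blaschke products}, arXiv:2505.09948.

\bibitem{GTQ} C. Gonz\'alez-Tokman and A. Quas, \emph{Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles}, arXiv:1806.08873.

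\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem{GuLa} V. M. Gundlach and Y. Latushkin, \emph{A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 141--152.

\bibitem{Kifer} Y. Kifer, \emph{Thermodynamic formalism for random transformations revisited}, Stoch. Dyn. 8 (2008).

\bibitem{Mane} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one dimensional dynamics}, Comm. Math. Phys. 100 (1985).

\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance Expanding Random Mappings, Thermodynamical Formalism, Gibbs Measures and Fractal Geometry}, Lecture Notes in Math. 2036, Springer, 2011.

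\bibitem{Ruelle} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. 187 (1997).

\bibitem{SR} J. Sedro and H. H. Rugh, \emph{Regularity of characteristic exponents and linear response for transfer operator cocycles}, arXiv:2004.10103.

\bibitem{SS} M. Stenlund and H. Sulku, \emph{A coupling approach to random circle maps expanding on the average}, arXiv:1306.2942.

\end{thebibliography}
\end{footnotesize}

\end{document}
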